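\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\begin{frontmatter}
\title{Linear extension of Besov-type spaces of variable smoothness from arbitrary measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the traces of the spaces $\widetilde B^l_{p,q,r}(\R^n,\{t_k\})$ on a measurable set $E$. For $1<p=q<\infty$, $r\ge1$ and every order $l$, we construct an intrinsic trace norm and a bounded linear extension operator, with no assumption on $E$ and with constants independent of $E$. In particular, this applies to $B^s_{p,p}$ for all $s>0$. The condition $p=q$ cannot be dropped: if $p\ne q$ and $0<s\le n/p$, then the classical space $B^s_{p,q}$ has no bounded linear extension operator from a certain bounded open set. On sets with the measure density property, which include $(\varepsilon,\delta)$-domains, the traces are described for all $p,q,r$, and the extension is linear for $r\ge1$.
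\end{abstract}
\end{frontmatter}

\section{Introduction}
Extension theorems for classical Besov spaces are known for $(\varepsilon,\delta)$-domains \cite{DS}, for Lipschitz domains \cite{Ry1}, and for sets with the measure density property \cite{Sh1}, \cite{HIT}. Linear extension from $d$-thick open sets was first studied by Rychkov \cite{Ry2}. Recently Chikalov \cite{Ch1} described the traces of $B^s_{p,q}$ on closed $d$-thick sets for $(n-d)/p<s<1$ and constructed a linear extension operator. For arbitrary closed sets and $n/p<s<1$, see \cite{Jo}, \cite{Sh2}.

For spaces of variable smoothness the trace problem was posed by Tyulenev \cite{Ty}. He solved it for the spaces $\widetilde B^l_{p,q,r}(\{t_k\})$ on $(\varepsilon,\delta)$-domains, using a nonlinear extension operator \cite[Theorem 4.1]{Ty}. Lipschitz domains are treated in \cite{Ty} and, for variable exponents, in \cite{Ke}.

Much less is known when nothing is assumed about the set. Fefferman, Israel and Luli \cite{FIL} obtained linear extension for Sobolev spaces with $p>n$. For $W^1_p$ with $p\le n$, linear operators with a loss of integrability were found in \cite{Ty2}. Very recently Yang, Yuan and Zhao \cite{YYZ} settled the case of $\dot W^{2,p}(\R^2)$, $1<p<2$. Their proof rests on a linear extension theorem for scalar functions on weighted trees, which generalizes a result of Fefferman and Klartag \cite{FK}. They leave higher orders and dimensions open \cite[Remark 1.7]{YYZ}.

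The purpose of this paper is to remove the geometric assumptions from Tyulenev's theorem and to find out when a linear operator exists. We prove the following.
\begin{enumerate}
\item If $1<p=q<\infty$ and $r\ge1$, then for every $l$ and \emph{every measurable set} the trace space has an intrinsic norm and a bounded linear extension operator (Theorem \ref{main}). To our knowledge this is new even for the unweighted spaces $B^s_{p,p}$.
\item If $1\le p<\infty$, $1\le q\le\infty$, $p\ne q$ and $0<s\le n/p$, then $B^s_{p,q}$ has no bounded linear extension operator from some bounded open set. The set can be taken connected if $s<(n-1)/p$ (Theorem \ref{neg}). Nonexistence was known for limiting traces on null sets; see \cite{Ch2} and the references there.
\item For all $p,q,r$, the traces on sets with the measure density property are described by local approximations (Theorem \ref{reg}). The operator is linear for $r\ge1$, while for $r<1$ a linear operator may fail to exist even on a half-space.
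\end{enumerate}
Thus, for $1<p<\infty$, $1\le q\le\infty$ and $0<s\le n/p$, the space $B^s_{p,q}$ admits linear extension from every open set if and only if $p=q$. For arbitrary sets we do not treat the endpoints $p=q\in\{1,\infty\}$, nor the case $p\ne q$ with $s>n/p$, $s\ge1$. The trace norm in Theorem \ref{main} comes from a finite-dimensional construction, not from a closed formula.

The main step is a linear extension theorem for polynomial-valued functions on trees (Theorem \ref{tree}). Several ideas in the proofs come from earlier work. The passage from $\R^n$ to a tree of paths by means of refinable splines is taken from \cite[Section 3]{YYZ}, where an extremal function is also used to order the tree. The induction over sets of monomials goes back to Fefferman \cite{Fe} and to \cite{FIL}. Transversality to invariant subspaces, and a bound for the number of times it is lost, appear in \cite{CFIK}. The averaging over signs in Section 5 is a classical device; compare \cite{Ro}.

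\section{Notation, definitions and statements of the problems}
Let $\cD_k$, $k\ge0$, be the family of dyadic cubes $2^{-k}(m+[0,1)^n)$, $m\in\mathbb Z^n$. These are the cubes of rank $k$. Put $\cD=\bigcup_k\cD_k$, and let $\cD_j(Q)$ consist of the cubes of rank $j$ inside $Q$. We fix $l\in\mathbb N$. The space of real polynomials of degree less than $l$ is denoted by $\cP$, and $D=\dim\cP$. We write $Q^*=(10l+20)Q$ for the concentric dilate of $Q$. The letter $C$ stands for constants that depend only on the fixed parameters.

\begin{Def}\rm
Let $0<p,q\le\infty$ and $0<r\le1$. Positive numbers $\{t_Q\}_{Q\in\cD}$ are \emph{admissible} if there are $\alpha_1>0$, $\alpha_2<l$ and $C$ such that, for $Q\in\cD_k$, $j\ge k$ and all $b_R\ge0$,
\begin{gather}
t_Q\le Ct_{Q'}\quad\text{if $Q'\in\cD_k$ touches $Q$},\label{w1}\\
\|\{t_R\}_{R\in\cD_j(Q)}\|_{\ell_p}\le C2^{\alpha_2(j-k)}t_Q,\label{w2}\\
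t_Q\Bigl(\sum_{R\in\cD_j(Q)}\frac{|R|}{|Q|}b_R^r\Bigr)^{1/r}\le C2^{-\alpha_1(j-k)}\|\{t_Rb_R\}_{R\in\cD_j(Q)}\|_{\ell_p}.\label{w3}
\end{gather}
For a family $a=\{a_Q\}$ we put $\|a\|_t=\bigl\|\{\|\{t_Qa_Q\}_{Q\in\cD_k}\|_{\ell_p}\}_{k\ge0}\bigr\|_{\ell_q}$.
\end{Def}

For a measurable function $f$ on a measurable set $E$, let
$$
\cE_Q(f,E)=\inf_{P}\Bigl(\frac1{|Q|}\int_{Q^*\cap E}|f-P|^r\,dx\Bigr)^{1/r}.
$$
Here $P$ runs over $\cP$ if $Q$ has positive rank, and $P=0$ if $Q\in\cD_0$. We abbreviate $\cE_Q(F)=\cE_Q(F,\R^n)$.

\begin{Def}\rm
Given admissible $\{t_Q\}$, the space $X$ consists of all $F\in L_r^{\rm loc}(\R^n)$ with $\|F|X\|=\|\{\cE_Q(F)\}\|_t<\infty$. The trace space $X(E)$ carries the quasi-norm
$$
\|f|X(E)\|=\inf\{\|F|X\|:F=f\text{ a.e. on }E\}.
$$
An \emph{extension operator} is a right inverse of the restriction map $X\to X(E)$.
\end{Def}

\begin{Remark}\rm
Let $\{t_k\}$ satisfy the hypotheses of \cite[Theorem 4.1]{Ty}, and put $t_Q=\|t_k|L_p(Q)\|$ for $Q\in\cD_k$. Then \eqref{w1} and \eqref{w2} follow from formulas (2.6) and (2.5) of that paper, and \eqref{w3} follows from its formula (2.7) by H\"older's inequality. By \cite[Remark 2.5]{Ty}, we have $X=\widetilde B^l_{p,q,r}(\{t_k\})$ with equivalent quasi-norms. An exponent $r>1$ may be replaced by $1$ without changing the space \cite[Corollary 4.4]{Ty1}. So our case $r=1$ covers all $r\ge1$.

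For $p,q\ge1$, $0<s<l$, $r=1$ and $t_Q=2^{k(s-n/p)}$, the space $X$ is the classical space $B^s_{p,q}$ (see \cite[Section 3.5]{Tr}). The weighted choice $t_Q=2^{ks}\|\gamma|L_p(Q)\|$ with $1<p<\infty$ and $\gamma^p\in A_p^{\rm loc}$ is also admissible with $r=1$.
\end{Remark}

\textbf{Problem A} (\cite{Ty}). Find an equivalent quasi-norm on $X(E)$ that involves only the values of $f$ on $E$.

\textbf{Problem B.} Decide whether a bounded linear extension operator exists.

\smallskip
Let $U\subset Q^*$ and $|U|\ge c_0|Q|$. The Remez inequality bounds $\sup_{Q^*}|P|$ by the $L_r$-average of $P\in\cP$ over $U$. Hence a best approximation $P_Uf\in\cP$ to $f$ in $L_r(U)$ satisfies
\begin{equation}\label{rem}
\sup_{Q^*}|P_Uf-P|\le C(c_0)\Bigl(\frac1{|Q|}\int_U|f-P|^r\,dx\Bigr)^{1/r},\qquad P\in\cP.
\end{equation}
If $r=1$, we take for $P_U$ the orthogonal projection of $L_2(U)$ onto $\cP$ instead. Its kernel is bounded by $C/|Q|$ on $Q^*\times U$, so \eqref{rem} still holds, and now $P_U$ is linear. By \eqref{rem}, for two such sets $U,U'\subset Q^*\cap E$,
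\begin{equation}\label{diff}
\sup_{Q^*}|P_Uf-P_{U'}f|\le C\cE_Q(f,E).
\end{equation}
If $Q\in\cD_0$, the same bound holds for $\sup_{Q^*}|P_Uf|$.

\begin{Lm}\label{syn}
Suppose that, for $Q\in\cD_k$, the function $u_Q\in C^l(\R^n)$ is supported in $Q^*$ and $|\partial^\beta u_Q|\le2^{k|\beta|}a_Q$ for $|\beta|\le l$. If $\|a\|_t<\infty$, then $F=\sum u_Q$ converges a.e.\ and in $L_r^{\rm loc}$, and $\|F|X\|\le C\|a\|_t$.
\end{Lm}

\textbf{Proof}. Put $F_j=\sum_{R\in\cD_j}u_R$ and $A_j=\|\{t_Ra_R\}_{R\in\cD_j}\|_{\ell_p}$. If $j<k$ and $Q\in\cD_k$, Taylor's formula gives
$$
\cE_Q(F_j)\le C2^{-l(k-j)}\max\{a_R:R\in\cD_j,\ R^*\cap Q^*\ne\emptyset\},
$$
and we apply \eqref{w1}, \eqref{w2}. If $j\ge k$, we take $P=0$ in $\cE_Q(F_j)$ and apply \eqref{w1}, \eqref{w3}. In both cases
$$
\|\{t_Q\cE_Q(F_j)\}_{Q\in\cD_k}\|_{\ell_p}\le C2^{-\epsilon|j-k|}A_j,\qquad\epsilon=\min\{\alpha_1,l-\alpha_2\}.
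$$
The case $k=0$ gives the convergence. Now sum over $j$ by the $\mu$-triangle inequality with $\mu=\min\{r,p,q\}$, and apply Young's inequality in $\ell_{q/\mu}$. $\square$

\section{Linear extension on trees}
Throughout this section $1<p<\infty$ and $p'=p/(p-1)$. Trees are finite and rooted, and paths are descending. We write $u\ge v$ if $u=v$ or $u$ is a descendant of $v$, and $\cT_v=\{u:u\ge v\}$. We shall use Auerbach's lemma: a finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. It implies that a subspace of dimension at most $D$ in a normed space is the range of a projection of norm at most $D$.

A \emph{normed tree} is a tree $\cT$ together with a space $H$, $\dim H\le D$, and a norm $|\cdot|_v$ on $H$ for each vertex $v$. For a family $z=\{z_v\}$ in $H$, extended by zero where it is not defined, put
$$
\|z\|_S=\Bigl(\sum_{v\in S}|z_v|_v^p\Bigr)^{1/p},\qquad\|z\|=\|z\|_{\cT},\qquad(\Sigma z)_w=\sum_{v\le w}z_v\quad(w\text{ a leaf}).
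$$
Let $\tau_v(P)$ be the minimum of $\|z\|$ over all $z$ on $\cT_v$ such that $\Sigma z=P$ at every leaf of $\cT_v$. This is a norm on $H$, equal to $|\cdot|_v$ if $v$ is a leaf.

A \emph{piece} is a nonempty connected set $S$ of non-leaves. Its minimal vertex is its \emph{top}, and $\partial S$ is the set of children of its vertices that lie outside $S$. For $g\in H^S$ and $y\in H^{\partial S}$ put
$$
\Phi_S(g,y)=\Bigl(\|g\|_S^p+\sum_{u\in\partial S}\tau_u\Bigl(y_u-\sum_{v<u}g_v\Bigr)^p\Bigr)^{1/p},\qquad\langle y\rangle_S=\min_g\Phi_S(g,y).
$$
Then $\langle\cdot\rangle_S$ is a norm. On constant families it coincides with $\tau_o$, where $o$ is the top of $S$. Let $\Lambda(S)\ge1$ be the least constant for which some linear map $y\mapsto g(y)$ satisfies $\Phi_S(g(y),y)\le\Lambda(S)\langle y\rangle_S$. Such a map is called a \emph{solver}. If $S$ consists of all non-leaves, we write $\Lambda(\cT)$.

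\begin{Lm}\label{glue}
{\rm 1)} $\Lambda(\{v\})\le D+1$.

{\rm 2)} If a piece $S$ is partitioned into pieces with $\Lambda\le\Lambda_0$, and each path meets at most $M$ of them, then $\Lambda(S)\le C(D,M,\Lambda_0)$.
\end{Lm}

\textbf{Proof}. 1) Here we approximate a vector by elements of a subspace of dimension at most $D$. A projection of norm at most $D$ does this up to the factor $D+1$.

2) We use induction on $M$. Let $S_0$ be the top piece and let $u\in\partial S_0$. If $u\in S$, put $S_u=S\cap\cT_u$ and $\langle y\rangle_u=\langle y|_{\partial S_u}\rangle_{S_u}$. By induction, $\Lambda(S_u)\le\Lambda_1$. If $u\notin S$, put $\langle y\rangle_u=\tau_u(y_u)$. Projecting onto constant families, we find $a_u\in H$, linear in $y$, such that $\tau_u(a_u-P)\le D\langle y-P\rangle_u$ for all $P\in H$.

Let $z$ minimize $\Phi_S(\cdot,y)$, and let $F_u=\sum_{v<u}z_v$. Then
$$
\langle y\rangle_S^p=\|z\|_{S_0}^p+\sum_{u\in\partial S_0}\langle y-F_u\rangle_u^p,
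$$
so $\langle a\rangle_{S_0}\le D\langle y\rangle_S$. Define $g$ on $S_0$ by applying the solver of $S_0$ to $a$, and put $G_u=\sum_{v<u}g_v$. On each $S_u$, apply its solver to $y-G_u$. Since
$$
\langle y-G_u\rangle_u\le(1+D)\langle y-F_u\rangle_u+\tau_u(a_u-G_u),
$$
we get $\Phi_S(g,y)\le\Lambda_1(1+D+D\Lambda_0)\langle y\rangle_S$. $\square$

\begin{Def}\rm
A \emph{potential} is a family $z$ on some $\cT_o$ such that $\Sigma z$ takes the same value at all leaves of $\cT_o$. For $v\ge o$ put
$$
h_v=\sum_{v\le v'\le w}z_{v'},\qquad V_v=\|z\|_{\cT_v}^p,\qquad\theta_v=|z_v|_v^p/V_v\quad(\text{if }V_v>0),
$$
where $w\ge v$ is any leaf. The potential is \emph{$\delta$-slow} on a piece $S\subset\cT_o$ if $\sum\theta_v\le\delta$ along every path in $S$ and
\begin{equation}\label{euler}
0<V_v\le|z_v|_v^{p-1}|h_v|_v,\qquad v\in S.
\end{equation}
\end{Def}

Condition \eqref{euler} implies that $h_v\ne0$, $\theta_v>0$ and
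\begin{equation}\label{slow}
|z_v|_v\le\theta_v|h_v|_v,\qquad V_v\theta_v^{1-p}\le|h_v|_v^p.
\end{equation}
If $z$ attains the minimum in the definition of $\tau_o(P)$, then \eqref{euler} holds whenever $V_v>0$. Indeed, replace $z_v$ by $(1-\epsilon)z_v+\epsilon h_v$, and $z_{v'}$ by $(1-\epsilon)z_{v'}$ for $v'>v$. This preserves $\Sigma z$, so
$$
V_v\le\bigl((1-\epsilon)|z_v|_v+\epsilon|h_v|_v\bigr)^p+(1-\epsilon)^p(V_v-|z_v|_v^p).
$$
It remains to differentiate at $\epsilon=0$.

The next lemma reduces the extension problem to pieces that carry a slow potential.

\begin{Lm}\label{hor}
Let $\delta>0$. Suppose that $\Lambda(S)\le\Lambda_0$ for every piece $S$ on which some potential is $\delta$-slow. Then $\Lambda(\cT)\le C(D,p,\delta,\Lambda_0)$.
\end{Lm}

\textbf{Proof}. Fix $L$ with $De^{-L/\max\{p,p'\}}\le\frac12$.

\emph{Step 1: a piece $S(o)$ for each non-leaf $o$.} Let $P_i$, $\xi_i$ be an Auerbach basis of $(H,\tau_o)$ and its coordinate functionals. Let $z^i$ be a minimizer for $\tau_o(P_i)=1$, with associated $h^i,V^i,\theta^i$. Let $S^i$ consist of the non-leaves $v\ge o$ with $V_v^i>0$ and $\sum_{o\le v'<v}\theta^i_{v'}\le L$. Put $S=S(o)=\bigcup_iS^i$. Denote by $\partial'S$ the set of non-leaves in $\partial S$, and by $\bar S$ the union of $S$ and the leaves in $\partial S$.

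The sum of $V^i_u$ over the children $u$ of $v$ is $(1-\theta_v^i)V_v^i\le e^{-\theta_v^i}V^i_v$. Hence $\sum_{u\in\partial S}V^i_u\exp(\sum_{o\le v<u}\theta_v^i)\le1$, where zero terms are omitted. It follows that
\begin{equation}\label{decay}
\sum_{u\in\partial'S}V_u^i\le e^{-L}.
\end{equation}

Split $S$ into the components of the sets $S^i\setminus\bigcup_{j<i}S^j$. A path meets at most $D$ of them. Split each component further, starting from its top $v$. If $\theta_v^i>\delta$, remove $\{v\}$. Otherwise remove the maximal piece with top $v$ on which $z^i$ is $\delta$-slow. Then repeat with the remaining components. Along a path in $S^i$ we have $\sum\theta^i\le L+1$, and any two consecutive pieces contribute more than $\delta$. Lemma \ref{glue} therefore gives $\Lambda(S)\le\Lambda_1=C(D,p,\delta,\Lambda_0)$.

The functional $z\mapsto\xi_i(h_o)$ has norm one on the space of potentials on $\cT_o$. By the Hahn--Banach theorem it extends to a functional $z\mapsto\sum_{v\ge o}\lambda^i_v(z_v)$ of norm one on all families. The extension vanishes on $\ker\Sigma$. Thus $\lambda_v^i$ is the sum of $\lambda^i_u$ over the children $u$ of $v$, and $\lambda_o^i=\xi_i$. The extension attains its norm at $z^i$, so by the equality case of H\"older's inequality the dual norm of $\lambda_v^i$ is $|z_v^i|_v^{p-1}$. Testing it on a minimizer for $\tau_u(P)$, we obtain the first of the estimates
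\begin{equation}\label{dual}
|\lambda_u^i(P)|\le(V_u^i)^{1/p'}\tau_u(P),\qquad\tau_u(h_u^i)\le(V_u^i)^{1/p}.
\end{equation}
The second is immediate from the definitions.

\emph{Step 2: a recursion from the leaves.} Let $\mathcal O$ be the smallest set that contains the root and contains $\partial'S(o)$ for each $o\in\mathcal O$. The sets $\bar S(o)$, $o\in\mathcal O$, partition $\cT$. Given data $y$ on the leaves, put $a_w=y_w$ at each leaf $w$, and
$$
a_o=\sum_iP_i\sum_{u\in\partial S(o)}\lambda_u^i(a_u),\qquad o\in\mathcal O,
$$
where $P_i,\lambda^i$ are those attached to $o$. Take any $z$ with $\Sigma z=y$. Put $F_u=\sum_{v<u}z_v$ and $e_o=\tau_o(a_o-F_o)$. With $S=S(o)$, the additivity of $\lambda^i$ gives
$$
\xi_i(a_o-F_o)=\sum_{v\in\bar S}\lambda_v^i(z_v)+\sum_{u\in\partial'S}\lambda_u^i(a_u-F_u).
$$
By \eqref{decay} and \eqref{dual}, we have $e_o\le D\|z\|_{\bar S}+\frac12\|e\|_{\ell_p(\partial'S)}$. Taking $\ell_p$-norms over $\mathcal O$, we get $\|e\|_{\ell_p(\mathcal O)}\le2D\|z\|$.

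\emph{Step 3: a recursion from the root.} We now define $g$, linear in $y$, and write $G_u=\sum_{v<u}g_v$. Suppose that $G_o$ is known for some $o\in\mathcal O$. Let $g^o$ be the value of the solver of $S=S(o)$ at $\{a_u-a_o\}_{u\in\partial S}$. Put
$$
g_v=g_v^o+\sum_i\xi_i(a_o-G_o)z_v^i\quad(v\in S),\qquad g_w=y_w-G_w\quad(w\in\bar S\setminus S).
$$
Then $\Sigma g=y$. The number $\phi_o=\Phi_S(g^o,a-a_o)$ satisfies
$$
\phi_o\le\Lambda_1\bigl(\langle a-F_o\rangle_S+e_o\bigr)\le\Lambda_1\bigl(\|z\|_{\bar S}+\|e\|_{\ell_p(\partial'S)}+e_o\bigr),
$$
so $\|\phi\|_{\ell_p(\mathcal O)}\le C\|z\|$. For $u\in\partial S$,
$$
a_u-G_u=\Bigl(a_u-a_o-\sum_{v<u}g_v^o\Bigr)+\sum_i\xi_i(a_o-G_o)h_u^i.
$$
Put $\Delta_o=\tau_o(a_o-G_o)$. By \eqref{decay} and \eqref{dual},
$$
\|\Delta\|_{\ell_p(\partial'S)}\le\phi_o+\tfrac12\Delta_o,\qquad\|g\|_{\bar S}\le\phi_o+D\Delta_o.
$$
At the root, $\Delta_o=e_o$. The first inequality gives $\|\Delta\|_{\ell_p(\mathcal O)}\le C\|z\|$, and the second then gives $\|g\|\le C\|z\|$. $\square$

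\smallskip
We now turn to trees that come from $\R^n$. Let $|v|$ be the depth of $v$, let $r_v=2^{-|v|}$, and let $[P]$ be the Euclidean norm of the coefficients of a polynomial $P$.

\begin{Def}\rm
A \emph{polynomial tree} is a normed tree with $H=\cP$ and
$$
|P|_v=t_v\|P\|_v,\qquad\|P\|_v=[P(x_v+r_v\,\cdot)],
$$
where the points $x_v\in\R^n$ and the numbers $t_v>0$ satisfy, for some $A\ge1$ and $\alpha_2<l$,
\begin{equation}\label{pt}
|x_u-x_v|\le Ar_v\quad(u\ge v),\qquad\sum_{u\ge v,\ |u|=|v|+j}t_u^p\le A2^{\alpha_2jp}t_v^p\quad(j\ge0).
\end{equation}
\end{Def}

For the rest of the section we fix such a tree, and constants depend only on $n,l,p,A,\alpha_2$. We use the same norms for polynomials of degree at most $2l$. For these, $\|P\|_u\le C\|P\|_v$ if $u\ge v$, and $\|PP'\|_v\le C\|P\|_v\|P'\|_v$.

\begin{Lm}\label{trunc}
There is a linear map $J$ from families $z$ of polynomials of degree at most $2l$ on $\cT_o$ to $\cP$-valued families on $\cT_o$ such that $\|Jz\|\le C\|z\|$, and $\Sigma Jz=\Sigma z$ whenever $\Sigma z$ is $\cP$-valued.
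\end{Lm}

\textbf{Proof}. Let $J_vP\in\cP$ be the Taylor polynomial of $P$ at $x_v$, and let $\hat v$ be the parent of $v$. Put
$$
(Jz)_v=J_vz_v+\sum_{o\le v'<v}(J_v-J_{\hat v})z_{v'}.
$$
Then $(\Sigma Jz)_w=J_w(\Sigma z)_w$. If $|v|-|v'|=j$, Taylor's formula gives $\|(J_v-J_{\hat v})z_{v'}\|_v\le C2^{-lj}\|z_{v'}\|_{v'}$. By \eqref{pt}, the terms with a given $j$ form a family of norm at most $C2^{-(l-\alpha_2)j}\|z\|$. Sum over $j$. $\square$

\smallskip
Let $\odot$ be the product in $\cP$ with all terms of degree at least $l$ discarded. A \emph{staircase} is a subspace of $\cP$ spanned by a possibly empty set of monomials that is closed under taking divisors. Staircases are invariant under translations and dilations.

Let $\omega=(\omega^1,\dots,\omega^m)$ be a tuple of unit vectors of $(\cP,[\cdot])$, and let $H$ be a staircase. Denote by $\sigma(\omega,H)$ the $D$th largest singular value of the map
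\begin{equation}\label{map}
\cP^m\times H\to\cP,\qquad(w^1,\dots,w^m,P)\mapsto\sum_iw^i\odot\omega^i+P.
\end{equation}
It is a Lipschitz function of $\omega$. It is positive exactly when the map is onto, and then the map has a linear right inverse of norm $1/\sigma(\omega,H)$.

\begin{Lm}\label{alg}
There are numbers $1=\kappa_0\ge\kappa_1\ge\dots\ge\kappa_D>0$, depending only on $n,l$, with the following property. If $m<D$, $\sigma((\omega^1,\dots,\omega^m),H)\ge\kappa_m$ and $\omega^{m+1}$ is a unit vector of $H$, then some staircase $H'$ with $\dim H'<\dim H$ satisfies $\sigma((\omega^1,\dots,\omega^{m+1}),H')\ge2\kappa_{m+1}$.
\end{Lm}

\textbf{Proof}. Suppose that $\kappa_m$ has been chosen. There are finitely many staircases, and for each $H$ the tuples in question form a compact set. So it suffices to find, for each tuple, an $H'$ with $\sigma>0$.

Let $I$ be the ideal of $(\cP,\odot)$ generated by $\omega^1,\dots,\omega^{m+1}$. Then $I+H=\cP$ and $I\cap H\ne\{0\}$, so $\operatorname{codim}I<\dim H$. Order the monomials first by degree and then lexicographically. The set of least monomials of nonzero elements of $I$ is closed under passing to multiples of degree less than $l$. The remaining monomials span a staircase $H'$ complementary to $I$. $\square$

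\smallskip
We fix a large number $K$ and then a small number $\delta$. The requirements on them appear in the next two proofs, where the constants $C$ depend on neither. For a potential with $h_v\ne0$, let $\omega_v$ be the polynomial $h_v(x_v+Kr_v\,\cdot)$ normalized by $[\omega_v]=1$.

\begin{Def}\rm
A piece $S$ has \emph{type} $(m,H)$ if $H$ is a staircase with $\dim H\le D-m$ and there are potentials $z^1,\dots,z^m$, all $\delta$-slow on $S$, such that $\sigma((\omega^1_v,\dots,\omega_v^m),H)\ge\kappa_m$ for all $v\in S$.
\end{Def}

Every piece has type $(0,\cP)$, and the type is inherited by smaller pieces.

\begin{Lm}\label{freeze}
If $S$ has type $(m,H)$, there is a linear map $\rho:\cP^S\to H^S$ such that $\Phi_S(\rho g,y)\le C_K\Phi_S(g,y)$ for all $g\in\cP^S$ and $y\in\cP^{\partial S}$.
\end{Lm}

\textbf{Proof}. Let $o$ be the top of $S$ and let $v\in S$. Apply the right inverse of \eqref{map} to $g_v(x_v+Kr_v\,\cdot)$ and return to the original variable. This gives
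$$
g_v=\sum_iu_v^ih_v^i+\tilde g_v+e_v,\qquad u_v^i\in\cP,\quad\tilde g_v\in H,
$$
with all terms linear in $g_v$. Here $e_v$ comes from the terms discarded in $\odot$, so it vanishes to order $l$ at $x_v$. Passing from the scale $r_v$ to $Kr_v$ multiplies the coefficients of degree $j$ by $K^j$. Therefore
\begin{equation}\label{div}
\|u_v^i\|_v\|h_v^i\|_v+\|\tilde g_v\|_v\le CK^{l-1}\|g_v\|_v,\qquad\|e_v\|_v\le CK^{-1}\|g_v\|_v.
\end{equation}

For $v\in\cT_o$ put $U_v^i=\sum_{v'\in S,\,v'\le v}u_{v'}^i$. By the definition of $h^i$, for each leaf $w\ge o$,
$$
\sum_{v\in S,\,v\le w}u_v^ih_v^i=\sum_{o\le v\le w}U_v^iz_v^i.
$$
Thus $\Sigma g=\Sigma(\tilde g+e')$, where $e'=e+\sum_iU^iz^i$. H\"older's inequality gives
$$
\|U_v^i\|_v^p\le C\delta^{p-1}\sum_{v'\in S,\,v'\le v}\|u_{v'}^i\|_{v'}^p(\theta^i_{v'})^{1-p}.
$$
Multiply this by $|z_v^i|_v^p$, sum over $v$, and use \eqref{slow} and \eqref{div}:
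$$
\|U^iz^i\|^p\le C\delta^{p-1}\sum_{v'\in S}\|u_{v'}^i\|_{v'}^p|h^i_{v'}|_{v'}^p\le C\delta^{p-1}K^{(l-1)p}\|g\|^p.
$$
By Lemma \ref{trunc}, we have $\Sigma g=\Sigma(\tilde g+Je')$ and
$$
\|Je'\|\le C\bigl(K^{-1}+\delta^{1/p'}K^{l-1}\bigr)\|g\|\le\tfrac12\|g\|,
$$
provided that $K$ is large and $\delta$ is small.

Repeat the construction with $(Je')|_S$ in place of $g$, and sum the resulting geometric series. We obtain $\Sigma g=\Sigma(\rho g+\zeta)$. Here $\rho g\in H^S$ is linear in $g$, the family $\zeta$ is $\cP$-valued and supported in $\cT_o\setminus S$, and $\|\rho g\|+\|\zeta\|\le C_K\|g\|$. For $u\in\partial S$, the sum of $\zeta$ along any path from $u$ to a leaf equals $\sum_{v<u}(g-\rho g)_v$. So $\tau_u$ of this polynomial is at most $\|\zeta\|_{\cT_u}$, and the lemma follows. $\square$

\begin{Lm}\label{split}
Let $S$ have type $(m,H)$, and let $z^{m+1}$ be a potential that is $\delta$-slow on $S$, with $h_v^{m+1}\in H$ for $v\in S$. Then $S$ can be partitioned into pieces of types $(m+1,H')$, with $H'$ depending on the piece, so that each path meets at most $C$ of them.
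\end{Lm}

\textbf{Proof}. Note that $H\ne\{0\}$, so $m<D$, and that $\omega_v^{m+1}\in H$. Write $\omega_v=(\omega_v^1,\dots,\omega_v^{m+1})$. Choose $\eta=\eta(n,l)>0$ so that moving a tuple by at most $\eta$ changes $\sigma$ by at most $\kappa_D$.

At the top $o$ of $S$, choose $H'$ by Lemma \ref{alg}. Remove the maximal piece with top $o$ on which $\omega_v$ is within $\eta$ of $\omega_o$. It has type $(m+1,H')$. Repeat with the remaining components. The tuples at the tops of consecutive pieces on a path differ by more than $\eta$.

Fix a path in $S$, and let $x^*$ be the point attached to its last vertex. Define $\omega_v^*$ as $\omega_v$, but with $x^*$ in place of $x_v$. By \eqref{pt}, the distance between $\omega_v^*$ and $\omega_v$ is at most $C/K$, and we require that $C/K\le\eta/4$. It remains to bound the total variation of each component of $\omega_v^*$ along the path. We drop the index of the component.

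For a unit vector $\omega\in\cP$, let $\Gamma\omega$ be the normalization of $\omega(\cdot/2)$. Let $\omega_{\le j}$ and $\omega_{>j}$ be the parts of $\omega$ of degree at most $j$ and greater than $j$. Put
$$
\psi(\omega)=\sum_{j=0}^{l-2}\arctan\frac{[\omega_{>j}]}{[\omega_{\le j}]},\qquad\beta(\omega)=\sum_{j=0}^{l-2}[\omega_{>j}][\omega_{\le j}].
$$
The function $\psi$ is a sum of angles between $\omega$ and fixed subspaces, so it is bounded and Lipschitz. The map $\Gamma$ reduces each ratio by a factor of at least $2$, whence $\psi(\omega)-\psi(\Gamma\omega)\ge\beta(\omega)/2$. Some homogeneous part of $\omega$ has norm at least $l^{-1/2}$, and the rest of $\omega$ then has norm at most $C\beta(\omega)$. Since $\Gamma$ is Lipschitz and fixes homogeneous unit vectors,
\begin{equation}\label{lyap}
[\Gamma\omega-\omega]\le C\beta(\omega)\le C\bigl(\psi(\omega)-\psi(\Gamma\omega)\bigr).
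\end{equation}

If $u$ follows $v$ on the path, then $h_u=h_v-z_v$. By \eqref{slow}, we have $\omega_u^*=\Gamma\omega'$ for a unit vector $\omega'$ with $[\omega'-\omega_v^*]\le CK^{l-1}\theta_v$. Hence \eqref{lyap} gives
$$
[\omega_u^*-\omega_v^*]\le C\bigl(\psi(\omega_v^*)-\psi(\omega_u^*)\bigr)+CK^{l-1}\theta_v.
$$
The sum of the right-hand sides along the path is at most $C$ if $\delta\le K^{1-l}$. $\square$

\begin{Th}\label{tree}
On every polynomial tree there is a linear map $y\mapsto z(y)$, defined on all $\cP$-valued data on the leaves, such that $\Sigma z(y)=y$ and
$$
\|z(y)\|\le C\min\{\|z\|:\Sigma z=y\}.
$$
The constant $C$ depends only on $n,l,p,A,\alpha_2$.
\end{Th}

\textbf{Proof}. The numbers $K$ and $\delta$ are now fixed. We show by downward induction on $m$ that $\Lambda(S)\le C$ for every piece of type $(m,H)$. The case $m=0$ is the theorem. If $H=\{0\}$, and in particular if $m=D$, Lemma \ref{freeze} shows that $g=0$ is a solver. Assume that $H\ne\{0\}$.

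Let $\cT^H$ be the normed tree $S\cup\partial S$ with the space $H$, the norms $|\cdot|_v$ on $S$, and the norms $\tau_u$ on $\partial S$. Denote its norms $\tau$ by $\tau^H$. Lemma \ref{freeze}, applied to $S\cap\cT_u$ and to constant data, gives
\begin{equation}\label{tau}
\tau_u\le\tau_u^H\le C\tau_u\quad\text{on }H,\qquad u\in S\cup\partial S.
\end{equation}

Let $S'$ be a piece of $\cT^H$ on which a potential $z$ of $\cT^H$ is $\delta$-slow. For $u\in\partial S$, replace $z_u$ by a minimizer for $\tau_u(z_u)$ on $\cT_u$. This does not change $z_v,h_v,V_v$ for $v\in S$. We thus obtain a potential of $\cT$ that is $\delta$-slow on $S'$, with $h_v\in H$ there. By Lemma \ref{split}, the induction hypothesis and Lemma \ref{glue}, we have $\Lambda(S')\le C$ in $\cT$. Compose a solver of $S'$ with the map $\rho$ given by Lemma \ref{freeze} for $S'$. By \eqref{tau}, the result is a solver of $S'$ in $\cT^H$ with constant $C$. Lemma \ref{hor} now yields $\Lambda(\cT^H)\le C$. Let $g^H$ be the corresponding solver.

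For $u\in\partial S$, let $\Pi_u$ be a projection of $(\cP,\tau_u)$ onto $H$ of norm at most $D$. For $y\in\cP^{\partial S}$ and any $g\in H^S$,
$$
\Phi_S(g,\Pi y)\le D\,\Phi_S(g,y),\qquad\Phi_S(0,y-\Pi y)\le(1+D)\Phi_S(g,y).
$$
Hence $\Phi_S(g^H(\Pi y),y)\le C\min_{g\in H^S}\Phi_S(g,y)$. By Lemma \ref{freeze}, this is at most $C\langle y\rangle_S$. $\square$

\section{Traces of the spaces $\widetilde B^l_{p,q,r}(\{t_k\})$ on measurable sets}
Let $\varphi\in C^l$ be the tensor product cardinal B-spline supported in $[0,l+2]^n$. For $Q=2^{-k}(m+[0,1)^n)$ put $x_Q=2^{-k}m$, $\varphi_Q=\varphi(2^k\cdot-m)$ and $Q^\sharp=\operatorname{supp}\varphi_Q$. These functions are nonnegative and satisfy the standard identities
\begin{equation}\label{spl}
\sum_{Q\in\cD_k}\varphi_Q=1,\qquad\varphi_Q=\sum_{R\in\cD_{k+1}}c_{QR}\varphi_R,\qquad c_{QR}\ge0,\qquad\sum_{Q\in\cD_k}c_{QR}=1.
\end{equation}
If $c_{QR}>0$, then $R^\sharp\subset Q^\sharp$ and $3Q^\sharp\subset R^*$.

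We begin with the simpler case of sets with the \emph{measure density property}: $|E\cap B(x,\varrho)|\ge c_0\varrho^n$ for $x\in E$ and $\varrho\le1$. The $(\varepsilon,\delta)$-domains of positive radius considered in \cite{Ty} have this property.

\begin{Th}\label{reg}
Let $0<p,q\le\infty$, $0<r\le1$, let $\{t_Q\}$ be admissible, and let $E$ have the measure density property. Then, for every measurable $f$ on $E$,
$$
\|f|X(E)\|\approx\|\{\cE_Q(f,E)\}\|_t,
$$
where the left-hand side is infinite if $f\notin X(E)$. If $r=1$, there is a bounded linear extension operator.
\end{Th}

\textbf{Proof}. The estimate `$\ge$' is obvious. Suppose that the right-hand side is finite. If $R^\sharp$ meets $E$, then $U=E\cap3R^\sharp$ has measure at least $c_0|R|$. In this case put $P_R=P_Uf$ and
$$
u_R=\varphi_RP_R\quad(R\in\cD_0),\qquad u_R=\varphi_R\sum_Qc_{QR}(P_R-P_Q)\quad(R\notin\cD_0).
$$
For all other $R$ put $u_R=0$. By \eqref{diff}, Lemma \ref{syn} applies with $a_R=C\cE_R(f,E)$. By \eqref{spl}, the sum of the $u_R$ over all ranks up to $k$ equals $\sum_{R\in\cD_k}\varphi_RP_R$ on $E$. This tends to $f$ a.e.\ on $E$, by \eqref{rem} with $P=f(x)$ and Lebesgue's differentiation theorem. So $\sum u_R$ is the required extension. It is linear in $f$ if $r=1$. $\square$

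\begin{Remark}\rm
For $r<1$ a linear operator need not exist. Let $p=q=r<1-1/n$, $1/p<s<n/p-n$, $l>s+n/p$, $E=\{x_n<0\}$, and
$$
t_Q=2^{k(s-n/p)}\bigl(1+2^k\operatorname{dist}(Q,E)\bigr)^{n/p}.
$$
These weights are admissible. On each compact subset of $\{x_n>0\}$ we have $t_Q\ge c2^{ks}$. Telescoping the polynomials $P_QF$ then shows that $|F|\le C\|F|X\|$ a.e.\ there.

Suppose that $T$ is a bounded linear extension operator, and let $f\in C_0^\infty$ equal $1$ near the origin. Then $f|_E$ is a sum of $O(2^{kn})$ functions $(f\varphi_Q)|_E$, each of quasi-norm $O(2^{k(s-n/p)})$. Letting $k\to\infty$, we see that $T(f|_E)$ vanishes on $\{x_n>0\}$, and so equals $f\chi_E$. But $\cE_Q(f\chi_E)\ge c$ for at least $c2^{k(n-1)}$ cubes of rank $k$. Since $s>1/p$, this function is not in $X$.
\end{Remark}

The main result of the paper is the following.

\begin{Th}\label{main}
Let $1<p=q<\infty$, $r=1$, $l\in\mathbb N$, and let $\{t_Q\}$ be admissible. Let $E\subset\R^n$ be an arbitrary measurable set.

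{\rm 1)} There is a bounded linear extension operator $\Ext:X(E)\to X$.

{\rm 2)} For each $N\in\mathbb N$ there are linear functionals $\ell_{N,j}$ with the following properties. Each is a finite combination of the moments $\int_{Q\cap E}x^\beta f\,dx$, $Q\in\cD_N$, $|\beta|<l$. A function $f$ that is integrable on bounded subsets of $E$ belongs to $X(E)$ if and only if the right-hand side of \eqref{norm} is finite, and
\begin{equation}\label{norm}
\|f|X(E)\|\approx\sup_N\Bigl(\sum_j|\ell_{N,j}(f)|^p\Bigr)^{1/p}.
\end{equation}

The norm of $\Ext$ and the constants in \eqref{norm} are bounded independently of $E$.
\end{Th}

\textbf{Proof}. \emph{Step 1: the trees.} Fix $N$. Consider all chains $v=(Q_0,\dots,Q_k)$, $k\le N$, with $Q_j\in\cD_j$ and $c_{Q_{j-1}Q_j}>0$, ordered by prolongation. Put
$$
Q(v)=Q_k,\qquad b_v=\prod_{j=1}^kc_{Q_{j-1}Q_j},\qquad x_v=x_{Q(v)},\qquad t_v=b_v^{1/p}t_{Q(v)}.
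$$
It follows from \eqref{spl} by induction that
\begin{equation}\label{chain}
\sum_{Q(v)=Q}b_v=1,\qquad\sum_{u\ge v,\ Q(u)=R}b_u\le b_v,\qquad b_v\varphi_{Q(v)}=\sum_{w\ge v,\ |w|=N}b_w\varphi_{Q(w)}.
\end{equation}
If $u\ge v$, then $Q(u)\subset Q(v)^\sharp$. Together with the second relation in \eqref{chain} and with \eqref{w1}, \eqref{w2}, this gives \eqref{pt}, with $A$ independent of $N$.

Call $Q\in\cD_N$ \emph{dense} if $|Q\cap E|\ge|Q|/2$. Keep only the chains that can be prolonged to a chain ending in a dense cube. Those with a given $Q_0$ form a finite polynomial tree. Prescribe the data $y_w=P_{Q(w)\cap E}f$ at its leaves, and let $z_v(f)$ be given by Theorem \ref{tree}. For discarded chains put $z_v(f)=0$. Let
$$
\mathcal N_N(f)=\Bigl(\sum_vt_v^p\|z_v(f)\|_v^p\Bigr)^{1/p}.
$$
The functionals $\ell_{N,j}$ are the coefficients of the polynomials $t_vz_v(f)(x_v+r_v\,\cdot)$. Their $\ell_p$-norm is comparable to $\mathcal N_N(f)$.

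\emph{Step 2: the direct estimate.} Let $F\in X$ extend $f$. Put $P_v=P_{Q(v)}F$ at non-leaves and $P_w=y_w$ at leaves. Let $z_v=P_v-P_{\hat v}$, with $z_v=P_v$ at the roots. Then $\Sigma z=y$, and $\|z_v\|_v\le C\cE_{Q(v)}(F)$ by \eqref{diff}. Theorem \ref{tree} and the first relation in \eqref{chain} give $\mathcal N_N(f)\le C\|F|X\|$. Hence
\begin{equation}\label{direct}
\mathcal N_N(f)\le C\|f|X(E)\|.
\end{equation}

\emph{Step 3: approximate extensions.} Put
$$
T_Nf=\sum_Q\varphi_Q\sum_{Q(v)=Q}b_vz_v(f).
$$
Lemma \ref{syn} applies with $a_Q=C\sum_{Q(v)=Q}b_v\|z_v(f)\|_v$. By Jensen's inequality, $t_Q^pa_Q^p\le C\sum_{Q(v)=Q}t_v^p\|z_v(f)\|_v^p$. Since $p=q$, we obtain
\begin{equation}\label{inverse}
\|T_Nf|X\|\le C\mathcal N_N(f).
\end{equation}
By the third relation in \eqref{chain}, we have $T_Nf=\sum_{|w|=N}b_w\varphi_{Q(w)}\sum_{v\le w}z_v(f)$. Let $x\in E$ be a density point of $E$ and a Lebesgue point of $f\chi_E$. For large $N$, every $Q\in\cD_N$ with $x\in Q^\sharp$ is dense. Therefore, by \eqref{rem},
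$$
T_Nf(x)=\sum_{Q\in\cD_N}\varphi_Q(x)(P_{Q\cap E}f)(x)\to f(x),\qquad N\to\infty.
$$

\emph{Step 4: the limit.} By \eqref{w3}, on each $Q\in\cD_0$ a function $F\in X$ lies within $Ct_Q^{-1}2^{-\alpha_1j}\|F|X\|$ in $L_1(Q)$ of a piecewise polynomial on $\cD_j(Q)$. Hence the balls of $X$ are precompact in $L_1^{\rm loc}$. They are also closed there, because each $\cE_Q$ is continuous on $L_1^{\rm loc}$.

Fix a free ultrafilter on $\mathbb N$. If $\sup_N\mathcal N_N(f)<\infty$, let $\Ext f$ be the limit of $T_Nf$ in $L_1^{\rm loc}$ along it. This limit exists by \eqref{inverse} and is linear in $f$. It equals $f$ a.e.\ on $E$ by Step 3, and $\|\Ext f|X\|\le C\sup_N\mathcal N_N(f)$. Together with \eqref{direct}, this proves both assertions. $\square$

\section{Open sets without linear extension operators}
In this section $X=B^s_{p,q}$, where $1\le p<\infty$, $1\le q\le\infty$ and $0<s\le n/p$. Thus $r=1$, $l>s$ and $t_Q=2^{k(s-n/p)}$ for $Q\in\cD_k$.

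For a triple of integers $\alpha=(a,m,b)$ with $a\le m\le b$, and for $a\le k\le b$, put
$$
\gamma_{\alpha,k}=2^{(k-a)(s-n/p)+(\min\{k,m\}-a)n/p}.
$$
Given a finite family $\mathcal I$ of triples and numbers $y_{\alpha,k}$, $\alpha\in\mathcal I$, $a\le k\le b$, let
$$
\|y\|_\gamma=\bigl\|\{\|\{\gamma_{\alpha,k}y_{\alpha,k}\}_\alpha\|_{\ell_p}\}_k\bigr\|_{\ell_q}.
$$

\begin{Lm}\label{red}
For every sequence of finite families $\mathcal I_1,\mathcal I_2,\dots$ there is a bounded open set $\Omega$, connected if $s<(n-1)/p$, with the following property. If $X(\Omega)$ has a bounded linear extension operator, then for each $M$ there are numbers $\vartheta_{\alpha,k}$, $\alpha\in\mathcal I_M$, such that $\sum_k\vartheta_{\alpha,k}=1$ and
\begin{equation}\label{diag}
\|\{\vartheta_{\alpha,k}x_\alpha\}\|_\gamma\le C\|y\|_\gamma\qquad\text{whenever }x_\alpha=\sum_ky_{\alpha,k}.
\end{equation}
The constant $C$ is independent of $M$.
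\end{Lm}

\textbf{Proof}. Adding the same integer to all entries of all triples in $\mathcal I_M$ does not affect the assertion. So we may choose disjoint cubes $\xi_\alpha+2^{-a}[0,4)^n\in\cD_{a-2}$, $\alpha\in\mathcal I_M$, inside $W_M=[2^{-M},2^{1-M})\times[0,2^{-M})^{n-1}$. Put
$$
Q_\alpha=\xi_\alpha+2^{-a}[1,2)^n,\qquad Q'_\alpha=\xi_\alpha+2^{-a}[3,4)^n.
$$
Select one cube of rank $b$ in each cube of $\cD_m(Q_\alpha)$, and let $G_\alpha$ be the union of the selected cubes. Let $\Omega$ be the union of the interiors of all selected cubes and of all $Q'_\alpha$.

Let $\mathcal R_{\alpha,k}$ be the set of cubes of rank $k$ that meet $G_\alpha$, and let $n_{\alpha,k}$ be their number. They contain equal portions of $G_\alpha$. Moreover, $2^{k(s-n/p)}n_{\alpha,k}^{1/p}=t_\alpha\gamma_{\alpha,k}$, where $t_\alpha=t_{Q_\alpha}$. Take standard smooth bumps $\chi_R$, equal to $1$ on $R$ and supported in $2R$, and put
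$$
u_{\alpha,k}=t_\alpha^{-1}\Bigl(1-\prod_{R\in\mathcal R_{\alpha,k}}(1-\chi_R)\Bigr).
$$
The restriction $f_\alpha$ of $u_{\alpha,k}$ to $\Omega$ does not depend on $k$. It equals $t_\alpha^{-1}$ on $G_\alpha$ and $0$ on $Q'_\alpha$. Expanding the product telescopically and applying Lemma \ref{syn}, we get
\begin{equation}\label{up}
\Bigl\|\sum_\alpha\pm x_\alpha f_\alpha\Big|X(\Omega)\Bigr\|\le\Bigl\|\sum_{\alpha,k}\pm y_{\alpha,k}u_{\alpha,k}\Big|X\Bigr\|\le C\|y\|_\gamma,
\end{equation}
where the signs depend only on $\alpha$.

For $F\in X$, let $F_k$ equal $P_RF$ on each $R\in\mathcal R_{\alpha,k}$, $a\le k\le b$, and let $F_{a-1}=P_{Q'_\alpha}F$. Put
$$
\ell_{\alpha,k}(F)=\frac{t_\alpha}{|G_\alpha|}\int_{G_\alpha}(F_k-F_{k-1})\,dx.
$$
By \eqref{diff} and H\"older's inequality,
$$
|\ell_{\alpha,k}(F)|\le Ct_\alpha n_{\alpha,k}^{-1/p}\|\{\cE_R(F)\}_{R\in\mathcal R_{\alpha,k}}\|_{\ell_p},
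$$
so that $\|\{\ell_{\alpha,k}(F)\}\|_\gamma\le C\|F|X\|$.

Let $T$ be a bounded linear extension operator, and put $\vartheta_{\alpha,k}=\ell_{\alpha,k}(Tf_\alpha)$. The sum over $k$ telescopes to $1$. For independent random signs $\epsilon_\alpha$,
$$
\vartheta_{\alpha,k}x_\alpha=\mathbb E\Bigl[\epsilon_\alpha\,\ell_{\alpha,k}\Bigl(T\sum_{\alpha'}\epsilon_{\alpha'}x_{\alpha'}f_{\alpha'}\Bigr)\Bigr].
$$
Now \eqref{diag} follows from \eqref{up} and the convexity of the norm.

Finally, let $s<(n-1)/p$. Add to $\Omega$ the box $\{x\in(-2,2)^n:x_n<0\}$. Join the center of each of our cubes in $W_M$ to this box by a vertical tube of radius $2^{-j}$, $j=j(M)$. The new set is connected. Let $\chi$ be a smooth cutoff equal to $1$ on these tubes and built from $O(2^j)$ bumps of rank $j$. Replace $u_{\alpha,k}$ by $u_{\alpha,k}+\chi(u_{\alpha,a}-u_{\alpha,k})$. The restriction to the new set is again independent of $k$, and its values on $G_\alpha\cup Q'_\alpha$ are unchanged. For fixed $M$, the correction has norm $O(2^{j(s-(n-1)/p)})$ by Lemma \ref{syn}. So \eqref{up} persists if $j(M)$ is large, and the rest of the proof is the same. $\square$

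\begin{Th}\label{neg}
Let $1\le p<\infty$, $1\le q\le\infty$, $p\ne q$ and $0<s\le n/p$. There is a bounded open set $\Omega\subset\R^n$ for which no bounded linear extension operator $B^s_{p,q}(\Omega)\to B^s_{p,q}(\R^n)$ exists. If $s<(n-1)/p$, then $\Omega$ can be taken connected.
\end{Th}

\textbf{Proof}. We choose families $\mathcal I_M$ for which \eqref{diag} fails when $M$ is large. In the first two cases they consist of triples $(i,m_{ij},b_j)$, $1\le i,j\le M$. For a matrix $x$ put
$$
\|x\|_{\rm row}=\bigl\|\{\|x_{i\cdot}\|_{\ell_p}\}_i\bigr\|_{\ell_q},\qquad\|x\|_{\rm col}=\bigl\|\{\|x_{\cdot j}\|_{\ell_p}\}_j\bigr\|_{\ell_q}.
$$
Let $\vartheta'_{ij}=\sum_{k\le m_{ij}}\vartheta_{ij,k}$ and $\vartheta''_{ij}=1-\vartheta'_{ij}$. We shall deduce from \eqref{diag} that, for entrywise products,
\begin{equation}\label{rc}
\|\vartheta'x\|_{\rm row}+\|\vartheta''x\|_{\rm col}\le C\min\{\|x\|_{\rm row},\|x\|_{\rm col}\}.
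\end{equation}

This is impossible for large $M$. Indeed, by symmetry we may assume that $|\vartheta'_{ij}|\ge\frac12$ for at least half of the entries. Some row and some column then contain at least $M/2$ such entries. Let $x$ be the indicator of $\nu=\lceil M/2\rceil$ of them, first in that row and then in that column. We get $\nu^{1/p}\le2C\nu^{1/q}$ and $\nu^{1/q}\le2C\nu^{1/p}$, which contradicts $p\ne q$.

Write $Z=\|\{\vartheta_{ij,k}x_{ij}\}\|_\gamma$. Placing $x_{ij}$ at $k=i$ in \eqref{diag} gives $Z\le C\|x\|_{\rm row}$. For $k=i+h\le m_{ij}$ we have $\gamma_{ij,k}=2^{sh}$, and hence $\|\vartheta'x\|_{\rm row}\le\sum_{h\ge0}2^{-sh}Z\le CZ$. So \eqref{rc} follows once we know that
\begin{equation}\label{col}
Z\le C\|x\|_{\rm col},\qquad\|\vartheta''x\|_{\rm col}\le CZ.
\end{equation}

\emph{Case 1: $s<n/p$.} Take $b_j=M+j$ and $m_{ij}=i+\lfloor(1-sp/n)(b_j-i)\rfloor$. Then $\gamma_{ij,k}\approx2^{(n/p-s)h}$ for $k=b_j-h\ge m_{ij}$. The argument just given, with columns in place of rows, proves \eqref{col}.

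\emph{Case 2: $s=n/p$ and $q>1$.} For $0\le j\le M$ put $\nu_j=\nu_0+j$ and $L_j=\lceil2^{sq'\nu_j}\rceil$. Choose $\nu_0\in\mathbb N$ so large that $L_0\ge\nu_0+2M$. Take $m_{ij}=i+\nu_j$ and $b_j=L_0+\dots+L_j$, and let $B_j$ be the set of integers in $(b_j-L_j,b_j]$. Then $m_{ij}\le b_0$, and $\gamma_{ij,k}=2^{s\nu_j}$ for $k\ge m_{ij}$.

The choice $y_{ij,k}=x_{ij}/L_j$ for $k\in B_j$ gives $\|y\|_\gamma\le\|x\|_{\rm col}$, which proves the first estimate in \eqref{col}. Let $Z_k$ be the inner $\ell_p$-norm in $Z$ at rank $k$. By H\"older's inequality,
$$
\|(\vartheta''x)_{\cdot j}\|_{\ell_p}\le2^{-s\nu_j}\sum_{k\le b_j}Z_k\le2\sum_{j'=0}^j2^{-s(j-j')}\|\{Z_k\}_{k\in B_{j'}}\|_{\ell_q}.
$$
Young's inequality gives the second estimate.

\emph{Case 3: $s=n/p$ and $q=1<p$.} For each dyadic block $I\subset\{1,\dots,2^M\}$ of length at least $2$, take the triple $(\min I,\min I,\max I)$. Then all $\gamma_{I,k}$ equal $1$. Fix $k_0$. Put $y_{I,k_0}=1$ for the $M$ blocks containing $k_0$, and $y=0$ elsewhere. For such a block, let $I'$ be the half of $I$ that does not contain $k_0$. These halves are disjoint, so \eqref{diag} gives
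$$
\sum_{I\ni k_0}\sum_{k\in I'}|\vartheta_{I,k}|\le CM^{1/p}.
$$
Average over $k_0$. Since $\sum_{k\in I}|\vartheta_{I,k}|\ge1$, the blocks of each length contribute at least $\frac12$. Thus $M/2\le CM^{1/p}$, which fails for large $M$. $\square$

\smallskip
Theorems \ref{main} and \ref{neg} together give the following answer to Problem B.

\begin{Cor}
Let $1<p<\infty$, $1\le q\le\infty$ and $0<s\le n/p$. A bounded linear extension operator $B^s_{p,q}(\Omega)\to B^s_{p,q}(\R^n)$ exists for every open set $\Omega\subset\R^n$ if and only if $p=q$. For $p=q$ it exists for all $s>0$.
\end{Cor}

\end{document}
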